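\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}
\newcommand{\F}{\mathcal F}

\title{The threshold for balanced Sperner families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of sets is $r$-balanced if it has $r$ disjoint nonempty subfamilies with a common union and a common intersection. We show that the largest Sperner family in $2^{[n]}$ which is not $r$-balanced has size $(r-1)(n-\log_2r-\frac12\log_2\log_2r+O(1))$, uniformly for all $r\ge2$ and $n\ge\log_2r+\frac12\log_2\log_2r$. For arbitrary families the same formula holds without the double logarithm. For all sufficiently large $r$, this improves the bound $(r-1)n+1$ of Shangguan, Xu and Yang and removes their assumption that $r$ is a prime power.
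\end{abstract}

\section{Introduction}
Write $[n]=\{1,\dots,n\}$, and let all logarithms be to base $2$. We call a family $\F\subseteq2^{[n]}$ \emph{$r$-balanced} if it has pairwise disjoint nonempty subfamilies $\F_1,\dots,\F_r$ such that neither $\bigcup_{F\in\F_j}F$ nor $\bigcap_{F\in\F_j}F$ depends on $j$. We call it \emph{Sperner} if none of its members contains another.

Lindstr\"om~\cite{L72} showed that any $(r-1)n+1$ nonempty subsets of $[n]$ contain $r$ disjoint nonempty subfamilies with equal unions. He later proved that any $n+2$ subsets form a $2$-balanced family~\cite{L93}. More generally, Tverberg's theorem~\cite{T66} splits any $(r-1)(n+1)+1$ points of $\mathbb R^n$ into $r$ parts whose convex hulls share a point. Apply it to characteristic vectors, write the common point as a convex combination of each part, and keep the sets with positive coefficients. This gives the known fact that
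\begin{equation}\label{eq:tverberg}
\text{every }\F\subseteq2^{[n]}\text{ with }|\F|\ge(r-1)(n+1)+1\text{ is $r$-balanced.}
\end{equation}
For $r=2$, Heged\"us~\cite{H26} lowered the threshold to $n+1$ for uniform families, and conjectured the same for Sperner families. Shangguan, Xu and Yang settled his conjecture by proving the following result with the topological Tverberg theorem.

\begin{theorem}[\cite{SXY}]\label{thm:sxy}
If $r\ge2$ is a prime power, then a Sperner family in $2^{[n]}$ with at least $(r-1)n+1$ members is $r$-balanced.
\end{theorem}

They also constructed Sperner families of size at least $(r-1)(n-2\lceil\log(r-1)\rceil)$ which are not $r$-balanced, and asked how close their bound is to the truth. We determine the threshold for every $r$, up to an absolute additive constant in $n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for every integer $r\ge2$.
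\begin{enumerate}[(i)]
\item If $n\ge\log r+\frac12\log\log r$, then every Sperner family $\F\subseteq2^{[n]}$ with
\[
|\F|\ge(r-1)\bigl(n-\log r-\tfrac12\log\log r+C\bigr)
\]
is $r$-balanced.
\item If $n\ge\log r$, then every family $\F\subseteq2^{[n]}$ with $|\F|\ge(r-1)(n-\log r+C)$ is $r$-balanced.
\end{enumerate}
For all sufficiently large $r$, one may take $C=30$.
\end{theorem}

Both parts are sharp apart from the value of $C$; see Proposition~\ref{prop:construction}. For large $r$, part (i) lowers the bound of Theorem~\ref{thm:sxy} by $(1+o(1))r\log r$. Part (ii) shows that for large $r$ the conclusion of Theorem~\ref{thm:sxy} needs neither the prime power assumption nor the Sperner condition. (If $n<\log r$, there is no family of size $(r-1)n+1$.)

Here is an outline of the proof. We view $\F$ as a set of vertices of the cube, and look for a face in which it can be $r$-colored so that every color meets both sides of every coordinate. In a minimal face containing many members of $\F$, these sides satisfy a Hall-type condition. When the dimension is small, we remove color classes one at a time, using the Brace--Daykin theorem to keep them small. When the dimension is large, we first set aside twelve points for each color. Either these points already do enough work for the Hall condition to finish the coloring, or they cover one side of almost every coordinate. In the latter case we color the remaining sides along a forest, and K\H{o}nig's edge-coloring theorem lets us handle about $\log r$ coordinates at almost no cost. This saving is the source of the second-order term.

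The argument uses no topology. It is closer in spirit to Lindstr\"om's first paper~\cite{L72}, and to the work of Lov\'asz~\cite{Lo70} and of Kostochka and Woodall~\cite{KW01} on coloring hypergraphs under Hall-type conditions.

\section{Proof of Theorem~\ref{thm:main}}
Besides the classical theorems of Hall, K\H{o}nig and Sperner, we need one result from extremal set theory. A version closer to our two-sided use of it was studied by Frankl and Kupavskii~\cite{FK24}.

\begin{theorem}[Brace and Daykin~\cite{BD71}]\label{thm:bd}
Let $q\ge3$. Suppose that the union of all members of $\mathcal V\subseteq2^{[k]}$ is $[k]$, but no $q$ members, not necessarily distinct, have union $[k]$. Then $|\mathcal V|\le(q+2)2^{k-q-1}$.
\end{theorem}

By~\eqref{eq:tverberg}, any bounded range of $r$ can be handled by increasing $C$. So from now on $r$ is larger than a suitable absolute constant, and we prove the theorem with $C=30$.

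We start with two lemmas on colorings. Let $(E_i)_{i\in I}$ be a finite collection of subsets of a finite set $V$, with positive integer weights $w_i$. We say that it \emph{expands} if
\[
\Bigl|\bigcup_{i\in Y}E_i\Bigr|\ge1+\sum_{i\in Y}w_i\qquad\text{for every nonempty }Y\subseteq I.
\]
The first lemma is a weighted form of a theorem of Lov\'asz~\cite{Lo70}, and we include the standard proof. When all $R_i$ equal $[r]$, part (b) is also contained in~\cite{KW01}.

\begin{lemma}\label{lem:forest}
Suppose that $(E_i)_{i\in I}$ expands.
\begin{enumerate}[(a)]
\item There are sets $h_i\subseteq E_i$ with $|h_i|=w_i+1$ such that the bipartite incidence graph between $V$ and $(h_i)_{i\in I}$ is a forest.
\item If $R_i\subseteq[r]$ and $w_i=\min\{|R_i|,r-1\}$ for all $i$, then $V$ has an $r$-coloring in which each $E_i$ contains all colors of $R_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose inclusion-minimal sets $h_i\subseteq E_i$ which still expand. Put $\rho(Y)=|\bigcup_{i\in Y}h_i|-\sum_{i\in Y}w_i$, and call $Y$ tight if $\rho(Y)=1$. As $\rho$ is submodular, two tight sets that meet have a tight intersection. Fix $i$. By minimality, for each $x\in h_i$ there is a tight set $Y_x\ni i$ such that $x\notin h_j$ for all $j\in Y_x\setminus\{i\}$. The set $Y=\bigcap_{x\in h_i}Y_x$ is tight, and $h_i$ is disjoint from $h_j$ for all $j\in Y\setminus\{i\}$. Hence
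\[
1=\rho(Y)=|h_i|-w_i+\rho(Y\setminus\{i\})\ge|h_i|-w_i\ge1,
\]
so $|h_i|=w_i+1$. The indices on a cycle of the incidence graph would now form a set $Y$ with $\rho(Y)\le0$. This proves (a).

Root each tree of the forest at a point of $V$. Then $h_i$ consists of a \emph{parent} $v_i$ and a set $K_i$ of $w_i$ \emph{children}, and the sets $K_i$ are pairwise disjoint. Color the roots arbitrarily and work downwards. If $|R_i|\le r-1$, give $K_i$ the colors of $R_i$. Otherwise give $K_i$ the $r-1$ colors different from that of $v_i$. This proves (b).
\end{proof}

The next lemma is where we save points. It says that a few of the sets may be given weight much smaller than $r-1$ and still receive all colors.

\begin{lemma}\label{lem:saving}
Let $I$ be the disjoint union of $A$ and $B$, where $|B|\le r^{1/6}$. Put $w_i=r-1$ for $i\in A$ and $w_i=z:=\lceil r^{4/5}\rceil$ for $i\in B$. Suppose that $(E_i)_{i\in I}$ expands, and that there are pairwise disjoint sets $P_i\subseteq E_i$, $i\in B$, of size $\lceil3r/2\rceil$. Then $V$ has an $r$-coloring in which every $E_i$ contains all $r$ colors.
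\end{lemma}

\begin{proof}
Take $h_i$, $v_i$ and $K_i$ as in the preceding proof. Deleting the sets $h_i$ with $i\in B$ from the forest splits it into rooted trees, whose point sets we call \emph{territories}. Each $h_i$ with $i\in A$ lies in one territory. Each point of $\bigcup_{i\in B}K_i$ is the root of its own territory.

Put $D=\lceil r^{3/5}\rceil$ and $P=\bigcup_{i\in B}P_i$. For each $i\in B$, \emph{reserve} the $2D$ territories with the fewest points of $P$ among the $z$ territories rooted in $K_i$. Together, the reserved territories contain at most
\[
\frac{2D}{z}|P|\le8r^{29/30}\le\frac r2
\]
points of $P$. Thus for each $i\in B$ we can choose $P_i'\subseteq P_i$ of size $r-D$ avoiding all reserved territories. Call the points of these sets \emph{marked}.

The unreserved territories are partitioned into \emph{blocks}: the sets $K_i$ with $i\in A$ which they contain, and their roots, viewed as one-point blocks without a parent. A block is \emph{crowded} if it has at least $D$ marked points. There are at most $r^{7/6}/D\le D$ crowded blocks. Form a bipartite multigraph between $B$ and the crowded blocks, in which each marked point of a crowded block joins that block to the index $i$ of the set $P_i'$ containing it. All degrees are less than $r$. By K\H{o}nig's edge-coloring theorem, we can assign these points \emph{planned} colors in $[r]$ which are distinct within each block and within each $P_i'$.

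Now color the unreserved territories block by block from the roots downwards, treating the marked points of a block first.
\begin{itemize}
\item In a crowded block, give each marked point its planned color, unless that is the color of the parent. At most one point of the block is an \emph{exception} in this sense, and we treat it as unmarked.
\item In any other block, color the marked points one at a time. A point of $P_i'$ must avoid the color of the parent and the colors already used in the block. For each other point of $P_i'$, it must also avoid the planned color if there is one, and otherwise the actual color if one has been assigned. At most $1+(D-2)+(r-D-1)<r$ colors are forbidden.
\end{itemize}
Then color the rest of the block so that the block and its parent have distinct colors. This is possible because a block has at most $r-1$ points.

Apart from at most $D$ exceptions, the points of $P_i'$ have distinct colors. So for $i\in B$, at most $2D$ colors are still missing from $E_i$. Give these colors to the roots of the $2D$ territories reserved for $i$, which lie in $K_i\subseteq E_i$. Finally, color the rest of the reserved territories downwards so that every $h_j$ with $j\in A$ has $r$ distinct colors.
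\end{proof}

We now return to $\F$ and regard its members as points of $\{0,1\}^n$. A \emph{face} $Q$ is obtained by fixing the values of some coordinates. The other coordinates are \emph{free}, and their number is $\dim Q$. A nonempty subset of $Q$ \emph{spans} $Q$ if it takes both values on every free coordinate. Thus $\F$ is $r$-balanced exactly when it has $r$ disjoint subsets spanning the same face.

We prove both parts of Theorem~\ref{thm:main} together. Put
\[
\begin{array}{lll}
\mu(k)=\dbinom{k}{\lfloor k/2\rfloor}, & \lambda=\log r+\frac12\log\log r & \text{in part (i)},\\[1em]
\mu(k)=2^k, & \lambda=\log r & \text{in part (ii)}.
\end{array}
\]
Every $k$-dimensional face contains at most $\mu(k)$ points of $\F$; in part (i) this is Sperner's theorem. We use no other property of $\F$ besides its size, so we may swap the values $0$ and $1$ in any coordinate.

Let $\ell$ be the largest integer with $\mu(\ell)\le r/10$, and set
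\[
f(d)=(r-1)(d-\ell).
\]
The standard estimates
\begin{equation}\label{eq:binom}
\frac{2^k}{2\sqrt k}\le\binom{k}{\lfloor k/2\rfloor}\le\frac{2^k}{\sqrt k}\qquad(k\ge1)
\end{equation}
show that $\lambda-5\le\ell\le\lambda$. Hence the hypotheses of Theorem~\ref{thm:main} with $C=30$ give
\begin{equation}\label{eq:size}
n\ge\ell\qquad\text{and}\qquad|\F|\ge f(n)+24r.
\end{equation}

We first treat faces of dimension at most $m:=\lfloor r^{1/3}\rfloor$. The following lemma supplies one color class.

\begin{lemma}\label{lem:cover}
Let $U\subseteq\F$ span a face $Q$ of dimension $d$, where $\ell\le d\le m$. Put $t=d-\ell+1$, and let $1\le s\le r$. If $|U|\ge\max\{r,st\}$, then $Q$ is spanned by at most $t+2\log(r/s)+7$ points of $U$.
\end{lemma}

\begin{proof}
Put $\xi=\log(r/s)$, $y=\lceil2\xi\rceil$ and $q=t+y+3$. Then
\[
(q+2)2^{-q-1}\le t(y+6)2^{-t-y-4}<t2^{-t-y/2}\le t2^{-t-\xi}.
\]
Suppose that a set $V$ spans a $k$-dimensional cube and that
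\begin{equation}\label{eq:density}
|V|/2^k\ge t2^{-t-\xi}.
\end{equation}
Swap values so that the zero vector lies in $V$. By Theorem~\ref{thm:bd}, some $q$ points of $V$ together take the value $1$ on every coordinate. With the zero vector, we obtain at most $q+1$ points of $V$ which span the cube.

In part (ii) we have $|U|\ge rt2^{-\xi}\ge t2^{\ell-\xi}$. So $V=U$ satisfies~\eqref{eq:density} with $k=d$, and we are done.

In part (i), suppose first that two points of $U$ differ exactly on a set $S$ of at least $\ell/20$ coordinates. Let $V$ be the projection of $U$ to the $k=d-|S|$ free coordinates outside $S$. Each fiber has at most $\mu(|S|)$ points, and $r\ge10\mu(\ell)\ge5\cdot2^\ell/\sqrt\ell$. Therefore~\eqref{eq:binom} gives
\[
\frac{|V|}{2^k}\ge\frac{|U|\sqrt{|S|}}{2^d}\ge\frac{rt2^{-\xi}\sqrt{\ell/20}}{2^d}\ge t2^{\ell-d-\xi},
\]
so~\eqref{eq:density} holds. Lift the resulting spanning points of $V$ to $U$ and add the two points that differ on $S$. We obtain at most $q+3\le t+2\xi+7$ points spanning $Q$.

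Suppose finally that any two points of $U$ differ in fewer than $\ell/20$ coordinates. Start with a point $u\in U$, and keep adding points of $U$ for as long as some point raises the dimension of the spanned face by at least two. Let $S$ be the set of free coordinates of the final face. We have chosen at most $1+|S|/2$ points, and every point of $U$ differs from $u$ in at most one coordinate outside $S$. If $|S|<2\ell$, then
\[
|U|\le(d+1)\sum_{i\le\ell/20}\binom{2\ell}{i}\le(m+1)(40e)^{\ell/20}\le(m+1)2^{0.34\ell}<r,
\]
a contradiction. So $|S|\ge2\ell$. Adding at most $d-|S|$ further points, we span $Q$ with at most $d+1-|S|/2\le t$ points.
\end{proof}

Call a subface $Q'$ of a face $Q$ \emph{large} if $Q'\ne Q$ and $\dim Q'\ge\ell$. For $U\subseteq Q$, define the \emph{$s$-surplus} of $Q'$ in $(Q,U)$ to be
\[
\sigma_s(Q')=|U\setminus Q'|-s(\dim Q-\dim Q').
\]
If $Q''\subseteq Q'$, then the $s$-surplus of $Q''$ in $(Q',U\cap Q')$ equals $\sigma_s(Q'')-\sigma_s(Q')$. This has the following consequence, for any number $b$.
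\begin{itemize}
\item[$(\ast)$] If $Q'$ has minimum dimension among the large subfaces of $Q$ with $\sigma_s(Q')\le b$, then all large subfaces of $Q'$ have positive $s$-surplus in $(Q',U\cap Q')$.
\end{itemize}
For a coordinate $a$ which is free in $Q$ and fixed in $Q'$, let the \emph{far side} of $a$ be the set of points of $U$ whose $a$-th coordinate differs from its value on $Q'$. The union of any $k$ far sides is $U\setminus Q''$ for a face $Q''$ with $Q'\subseteq Q''\subseteq Q$ and $\dim Q''=\dim Q-k$.

\begin{lemma}\label{lem:small}
If some face of dimension $d$, with $\ell\le d\le m$, contains at least $f(d)+12r$ points of $\F$, then $\F$ is $r$-balanced.
\end{lemma}

\begin{proof}
For $0\le s\le r$ and $\ell\le d\le m$, put
\[
g_s(d)=(s+m+1)(d-\ell+1)+r+\sum_{i=1}^s\bigl(2\log(r/i)+7\bigr).
\]

\begin{claim}\label{claim:small}
Let $Q$ be a face of dimension $d$, where $\ell\le d\le m$, and let $U\subseteq\F\cap Q$. Suppose that $|U|\ge g_s(d)$ and that every large subface has nonnegative $s$-surplus in $(Q,U)$. Then $U$ has $s$ disjoint subsets spanning $Q$.
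\end{claim}

\begin{poc}
We use induction on $s+d$, the case $s=0$ being trivial. Let $s\ge1$. Since $|U|\ge r>\mu(\ell)$, we have $d>\ell$. So all facets of $Q$ are large. Each of them misses at least $s$ points of $U$, and hence $U$ spans $Q$.

Suppose that every large subface has $s$-surplus at least $m+1$. Let $T$ be a smallest subset of $U$ spanning $Q$. Clearly $|T|\le d+1\le m+1$, and Lemma~\ref{lem:cover} gives $|T|\le g_s(d)-g_{s-1}(d)$. Thus $U\setminus T$ satisfies the hypotheses with $s-1$ in place of $s$, and we are done by induction.

Otherwise, choose a large subface $Q'$ of minimum dimension $d'$ with $\sigma_s(Q')\le m$. Then
\[
|U\cap Q'|\ge g_s(d)-s(d-d')-m\ge g_s(d').
\]
By $(\ast)$ and induction, $U\cap Q'$ has $s$ disjoint subsets spanning $Q'$. Any $k$ far sides of $Q'$ together contain at least $sk$ points. By Hall's theorem, we can choose $s$ points from each far side so that all chosen points are distinct. Adding one chosen point from each far side to each of the $s$ subsets makes them span $Q$.
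\end{poc}

Since $\sum_{i=1}^r\log(r/i)\le r\log e$, we have
\[
g_r(d)\le f(d)+(9+2\log e)r+(m+2)^2\le f(d)+12r.
\]
So we can choose a face $Q$ of minimum dimension $d$, with $\ell\le d\le m$, such that $|\F\cap Q|\ge g_r(d)$. By minimality, every large subface has positive $r$-surplus in $(Q,\F\cap Q)$. Now apply Claim~\ref{claim:small} with $s=r$.
\end{proof}

We turn to the general case. By~\eqref{eq:size}, there is a face $Q_0$ of minimum dimension $d_0\ge\ell$ with $|\F\cap Q_0|\ge f(d_0)+24r$. We next set aside some points for each color. A \emph{group} is a collection of $r$ nonempty subsets of $\F\cap Q_0$, called its \emph{parts}.

\begin{claim}\label{claim:groups}
For each $i=0,1,\dots,12$, there are a face $Q_i\subseteq Q_0$ of dimension $d_i\ge\ell$, a set $U_i\subseteq\F\cap Q_i$, and $i$ groups, such that $U_i$ and the $ir$ parts are pairwise disjoint and the following hold.
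\begin{enumerate}[(a)]
\item $|U_i|\ge f(d_i)+(24-i)r$.
\item Every large subface of $Q_i$ has positive $(r-1)$-surplus in $(Q_i,U_i)$.
\item If a coordinate is free in $Q_0$ and fixed in $Q_i$, then in some group every part contains a point that differs from the points of $Q_i$ in this coordinate.
\end{enumerate}
\end{claim}

\begin{poc}
For $i=0$, take $U_0=\F\cap Q_0$; property (b) follows from the minimality of $Q_0$. Suppose that the claim holds for some $i<12$.

If every large subface has $(r-1)$-surplus at least $r+1$, put $Q_{i+1}=Q_i$ and remove any $r$ points from $U_i$ to obtain $U_{i+1}$. The removed points are the one-point parts of a new group, and (a)--(c) persist.

Otherwise, let $Q_{i+1}$ be a large subface of minimum dimension with $(r-1)$-surplus at most $r$, and put $U_{i+1}=U_i\cap Q_{i+1}$. The bound on the surplus gives (a), and $(\ast)$ gives (b). By (b) for $i$, the far sides of $Q_{i+1}$ in $U_i$ expand when each has weight $r-1$. Lemma~\ref{lem:forest}(b) therefore colors $U_i\setminus Q_{i+1}$ so that every far side contains all $r$ colors. Taking the color classes as the parts of a new group gives (c).
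\end{poc}

Put $Q=Q_{12}$, $U=U_{12}$ and $d=d_{12}$, and let $J$ be the set of free coordinates of $Q$. Then $|U|\ge f(d)+12r$. By Lemma~\ref{lem:small}, we may assume that $d>r^{1/3}$.

Choose one \emph{representative} from each of the $12r$ parts. In each group, we will assign the $r$ colors bijectively to the parts. Let $W_c$ be the set of the twelve representatives of the parts of color $c$. It suffices to choose these bijections and an $r$-coloring of $U$, with classes $X_1,\dots,X_r$, such that for every color $c$,
\begin{equation}\label{eq:goal}
X_c\ne\varnothing,\quad\text{and}\quad W_c\cup X_c\text{ takes both values on every coordinate in }J.
\end{equation}
Indeed, consider the union of $X_c$ and all parts of color $c$. On a coordinate which is free in $Q_0$ and fixed in $Q$, it takes one value by $X_c\ne\varnothing$ and the other by Claim~\ref{claim:groups}(c). So these $r$ disjoint sets all span $Q_0$.

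For $a\in J$ and $\varepsilon\in\{0,1\}$, write $E_a^\varepsilon=\{x\in U:x_a=\varepsilon\}$.

\begin{claim}\label{claim:expand}
Give weights in $\{1,\dots,r-1\}$ to some of the sets $E_a^\varepsilon$, and possibly to $U$ itself. If the total weight is at most $|U|-r$, then this collection expands.
\end{claim}

\begin{poc}
Take a subcollection of $k\ge1$ sets. If it includes $U$, or both $E_a^0$ and $E_a^1$ for some $a$, then its union is $U$, which is large enough. Otherwise its union is $U\setminus Q'$ for a subface $Q'$ of dimension $d-k$. If $d-k\ge\ell$, then the union has at least $(r-1)k+1$ points by Claim~\ref{claim:groups}(b). If $d-k<\ell$, then it has at least $|U|-\mu(\ell)>|U|-r$ points.
\end{poc}

For $a\in J$, let $\alpha_a$ be the number of representatives whose $a$-th coordinate is $1$. After swapping values, we may assume that $p_a:=\alpha_a/(12r)\le1/2$. Choose the twelve bijections independently and uniformly at random. The probability that $W_c$ is identically $1$ on coordinate $a$ is a product of twelve numbers with average $p_a$. By the AM--GM inequality, and the same argument for the value $0$,
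\begin{equation}\label{eq:prob}
\Pr(W_c\text{ is identically }1\text{ on }a)\le p_a^{12},\qquad
\Pr(W_c\text{ is identically }0\text{ on }a)\le(1-p_a)^{12}.
\end{equation}
If $\alpha_a<12$, then the first event is impossible. We distinguish two cases according to the size of
\[
\Sigma:=\sum_{a\in J:\ \alpha_a\ge12}\alpha_a.
\]

\medskip\noindent\textbf{Case 1.} $\Sigma\ge r^{1.05}$.

Let $R_a^\varepsilon$ be the set of colors $c$ for which $W_c$ does not take the value $\varepsilon$ on $a$. Give $E_a^\varepsilon$ the weight $\min\{|R_a^\varepsilon|,r-1\}$, omitting the sets of weight zero. Let $\beta_a$ be the number of colors $c$ for which $W_c$ takes both values on $a$. The total weight of $E_a^0$ and $E_a^1$ is $r-1$ if $\alpha_a=0$, and is $r-\beta_a$ otherwise.

If $1\le\alpha_a<12$, then $\beta_a\ge1$. If $\alpha_a\ge12$, then~\eqref{eq:prob} gives
\[
\mathbb E\beta_a\ge r\bigl(1-p_a^3-(1-p_a)^3\bigr)=3rp_a(1-p_a)\ge\frac{\alpha_a}8\ge1+\frac{\alpha_a}{24}.
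\]
Hence for some choice of the bijections, the total weight is at most $(r-1)d-r^{1.05}/24$. Add the set $U$ with weight $r-1$. Since $\ell=O(\log r)$, the total weight is still at most $f(d)\le|U|-r$. By Claim~\ref{claim:expand} and Lemma~\ref{lem:forest}(b), we can color $U$ so that every color is used and each $E_a^\varepsilon$ contains all colors of $R_a^\varepsilon$. This gives~\eqref{eq:goal}.

\medskip\noindent\textbf{Case 2.} $\Sigma<r^{1.05}$.

Let $H=\{a\in J:\alpha_a\ge r^{0.9}\}$, so that $|H|\le r^{0.15}$. For $a\notin H$ we have $p_a\le r^{-0.1}$. By~\eqref{eq:prob}, the expected number of pairs $(c,a)$ with $a\in J\setminus H$ and $W_c$ identically $1$ on $a$ is at most
\[
\sum_{a\in J\setminus H:\ \alpha_a\ge12}rp_a^{12}\le\Sigma\cdot r^{-1.1}<1.
\]
Fix bijections for which there is no such pair. For each $a\in H$, swap values if necessary so that $|E_a^0|\ge|U|/2$. To obtain~\eqref{eq:goal}, it is now enough to color $U$ so that all $r$ colors appear in $E_a^1$ for every $a\in J$, and in $E_a^0$ for every $a\in H$.

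\begin{claim}\label{claim:select}
There is a set $S\subseteq J$ of size $\ell$ such that the sets $E_a^1$ with $a\in S$ and $E_a^0$ with $a\in H$ have pairwise disjoint subsets of size $\lceil3r/2\rceil$.
\end{claim}

\begin{poc}
We choose $S$ and the subsets of the sets $E_a^1$ greedily. Suppose that we get stuck with $|S|<\ell$, and let $P$ be the union of the subsets chosen so far. Then
\[
\sum_{a\in J\setminus S}|E_a^1\setminus P|\le\tfrac32rd.
\]
The points of $U$ having the value $1$ in at most one coordinate of $J\setminus S$ lie in at most $d+1$ faces of dimension $|S|$. So there are at most $(d+1)\mu(\ell)\le(d+1)r/10$ of them. Every other point of $U\setminus P$ contributes at least $2$ to the sum above. Since $d>r^{1/3}$ and $\ell=O(\log r)$, the sum is at least
\[
2\Bigl((r-1)(d-\ell)-2r\ell-\frac{(d+1)r}{10}\Bigr)=\Bigl(\frac95-o(1)\Bigr)rd,
\]
a contradiction. Thus we reach $|S|=\ell$.

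For $a\in H$ we have $|E_a^0|\ge|U|/2\ge r^{4/3}/3>2r(\ell+|H|)$. So the remaining subsets can also be chosen greedily.
\end{poc}

Let $B$ index the $\ell+|H|\le r^{1/6}$ sets in Claim~\ref{claim:select}, and let $A$ index the $d-\ell$ sets $E_a^1$ with $a\in J\setminus S$. With the weights of Lemma~\ref{lem:saving}, the total weight is
\[
(r-1)(d-\ell)+|B|\lceil r^{4/5}\rceil\le f(d)+r\le|U|-r.
\]
By Claim~\ref{claim:expand} this collection expands, and Lemma~\ref{lem:saving} provides the required coloring. So~\eqref{eq:goal} holds in both cases, and Theorem~\ref{thm:main} follows. \qed

\section{Some remarks}
A variant of the construction in~\cite{SXY} shows that Theorem~\ref{thm:main} is sharp. The obstruction is the same as there; we only make the set of auxiliary elements as small as possible.

\begin{prop}\label{prop:construction}
For all $r\ge2$ and $n\ge1$, there are a Sperner family $\mathcal G\subseteq2^{[n]}$ and a family $\mathcal G'\subseteq2^{[n]}$, neither of them $r$-balanced, with
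\[
|\mathcal G|\ge(r-1)\bigl(n-\log r-\tfrac12\log\log r-3\bigr)\qquad\text{and}\qquad|\mathcal G'|\ge(r-1)(n-\log r-1).
\]
\end{prop}

\begin{proof}
Put $k=\lceil\log r+\frac12\log\log r\rceil+2$. Then $\binom{k}{\lfloor k/2\rfloor}\ge r-1$ by~\eqref{eq:binom}, so we can choose distinct sets $A_1,\dots,A_{r-1}\subseteq[k]$ of size $\lfloor k/2\rfloor$. Let
\[
\mathcal G=\{A_j\cup\{i\}:1\le j\le r-1,\ k<i\le n\}.
\]
This family is uniform, hence Sperner, and has at least $(r-1)(n-k)$ members. If $r$ disjoint nonempty subfamilies had the same union, then this union would contain some $i>k$, and $i$ would lie in $r$ members of $\mathcal G$. But it lies in only $r-1$. For $\mathcal G'$, use the same construction with $k=\lceil\log r\rceil$ and any $r-1$ distinct subsets of $[k]$.
\end{proof}

Together with Theorem~\ref{thm:main}, this shows that the largest Sperner family in $2^{[n]}$ which is not $r$-balanced has size
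\[
(r-1)\bigl(n-\log r-\tfrac12\log\log r+O(1)\bigr)
\]
whenever $n\ge\log r+\frac12\log\log r$. For arbitrary families and $n\ge\log r$, the answer is $(r-1)(n-\log r+O(1))$. In particular, the double logarithm measures the effect of the Sperner condition.

We have not tried to optimize the constants, and our argument needs $r$ to be very large before it improves on $(r-1)n+1$. For small prime powers, Theorem~\ref{thm:sxy} therefore remains the better bound. The question of whether Theorem~\ref{thm:sxy} holds for every $r$ is reduced to finitely many values of $r$, the first being $r=6$, and we do not settle these here.

\end{document}
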